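\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ovQ}{\overline{\Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frp}{\mathfrak{p}}
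\newcommand{\hh}{\widehat{h}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Dynamical irreducibility modulo many primes]{On maps which are dynamically irreducible modulo a positive proportion of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~K\"onig has conjectured that if a polynomial over a number field has an infinite critical orbit, then the primes modulo which all its iterates are irreducible have density zero. Assuming the $abc$ conjecture, we prove this, for all rational functions and with a rate of decay. Unconditionally, we show that the density always exists, and that the critical orbits of a counterexample would consist of almost powerful numbers. Also unconditionally, we determine which polynomials with inseparable good reduction at some prime can have positive density. Under $abc$, this classifies all monic integral polynomials with positive density: they are Chebyshev polynomials or postcritically finite compositions of unicritical polynomials.
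\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\K$ be a number field and let $f\in\K(X)$ be of degree $d\ge2$. We write $f^{(n)}$ for its $n$th iterate and $\Phi_n$ for the numerator of $f^{(n)}$, viewed as a binary form of degree $d^n$. Let $\cP_f$ be the set of primes $\frp$ of good reduction modulo which $f$ is {\it dynamically irreducible}, or {\it stable}, meaning that every $\Phi_n$ is irreducible modulo $\frp$. We put
$$
P_f(Q)=\#\{\frp\in\cP_f:~Q\le\Nm\frp\le2Q\}.
$$

It is asked in~\cite[Question~19.12]{Survey} whether $\cP_f$ is finite. Sometimes it even has positive density, as for $(X-2)^2+2$, see~\cite{MOS}. So the first task is to find the maps for which this happens. All known examples are {\it postcritically finite}, that is, all their critical points are pre-periodic.

Ferraguti~\cite{Fer} has obtained density zero when the Galois groups of the iterates are large. M\'erai, Ostafe and Shparlinski~\cite{MOS}, and then Ostafe and Shparlinski~\cite{OS}, have bounded $P_f(Q)$ for polynomials with $f'=g^2(aX+b)$, where $-b/a$ has an infinite orbit. Ostafe, Shparlinski and Tran~\cite{OST} have given much stronger bounds, under a zero-free half-plane for Dirichlet $L$-functions and in part under $abc$. They require the non-pre-periodic roots of $f'$ of odd multiplicity to lie in the orbit of one of them. K\"onig~\cite{Kon2} has proved density zero when some critical point with an infinite orbit has local degree divisible by a prime not dividing $d$, and in some further cases, such as unicritical polynomials with an infinite critical orbit. None of these criteria on the critical points applies to a general quartic polynomial. The expected answer is as follows, see~\cite[Conjecture~1.7]{Kon2}.

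\begin{conj}[K\"onig]\label{conj:K}
If $f\in\K[X]$ is not postcritically finite, then $\cP_f$ has density zero.
\end{conj}

K\"onig~\cite[Question~1.3]{Kon1} also asks whether positive density forces a polynomial to be composed of linear polynomials, monomials and Dickson polynomials. He derives this from conjectures on the size of the Galois groups of iterates.

Here we prove Conjecture~\ref{conj:K} under the $abc$ conjecture, with no assumption on the Galois groups, the local degrees or the relations between critical orbits. We also answer the second question, in a sharper form, for a large class of polynomials. The argument has four parts:
\begin{itemize}
\item[(i)] a gap principle for full cycles in permutation groups, which sharpens~\cite{Kon1,Kon2} and shows that positive density makes the Galois group small above each deep preimage of $0$;
\item[(ii)] the observation that the preimages of $0$ then lift to points of small height on a fixed curve, and these are equidistributed;
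\item[(iii)] a source of ramification which contradicts this equidistribution, coming either from $abc$ or from inseparable reduction;
\item[(iv)] an auxiliary polynomial which rules out cancellation between two critical orbits.
\end{itemize}
Part~(ii) is a form of Hilbert irreducibility along a backward orbit; for roots of unity this theme goes back to Dvornicich and Zannier~\cite{DZ}. Equidistribution has been applied to abelian backward orbits in~\cite{FOZ}. The use of $abc$ to produce ramified primes follows~\cite{BT,GNT}. Part~(iv) is in the spirit of the bounds on greatest common divisors in~\cite{GFP}.

We do not prove Conjecture~\ref{conj:K} unconditionally, and the finiteness of $\cP_f$ remains open.

\subsection{Main results}
We begin with a general fact.

\begin{theorem}\label{thm:density}
For any $f\in\K(X)$ of degree $d\ge2$, the set $\cP_f$ has a natural density $\delta_f$. If $\delta_f>0$, then $\cP_f$ contains all but finitely many of the primes with some given Frobenius class in some finite Galois extension of $\K$.
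\end{theorem}

Our main result is the following. The form of $abc$ which we use is recalled in Section~\ref{sec:abc}.

\begin{theorem}\label{thm:abc}
Assume the $abc$ conjecture for number fields. Let $f\in\K(X)$ be of degree $d\ge2$ and not postcritically finite. Then there is $\kappa>0$, depending only on $f$ and $\K$, such that
$$
P_f(Q)\ll\frac1{(\log\log Q)^{\kappa}}\cdot\frac Q{\log Q}.
$$
Under the Generalised Riemann Hypothesis (GRH) in addition, $P_f(Q)\ll Q/(\log Q)^{1+\kappa}$.
\end{theorem}

For polynomials, density zero needs far less than $abc$. The next result is unconditional.

\begin{theorem}\label{thm:powerful}
Let $f\in\K[X]$ be of degree $d\ge2$ with $\delta_f>0$, and let $f'(\gamma)=0$. Then, summing over primes of $\K(\gamma)$, we have
$$
\sum_{\frp:~\nu_\frp(f^{(n)}(\gamma))=1}\log\Nm\frp=o(d^n),\qquad\text{as } n\to\infty.
$$
\end{theorem}

If $\gamma$ is not pre-periodic, then $f^{(n)}(\gamma)$ has height of order $d^n$, and $abc$ predicts that the primes in this sum account for almost all of it.

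Let $T_d$ be the Chebyshev polynomial, so $T_d(z+z^{-1})=z^d+z^{-d}$. We define two classes of polynomials of degree $d\ge2$, both closed under affine conjugation over $\ovQ$:
\begin{itemize}
\item[$\cC$:] $f$ is conjugate to $\pm T_d$, or $f$ is postcritically finite and is a composition of polynomials of the form $a(X-b)^e+c$;
\item[$\cI$:] for some finite place $v$ of $\ovQ$, some conjugate of $f$ is monic, has $v$-integral coefficients, and its derivative reduces to zero at $v$.
\end{itemize}
In every degree, $\cI$ contains a positive proportion of the monic polynomials in $\Z[X]$.

\begin{theorem}\label{thm:insep}
If $f\in\cI$ and $\delta_f>0$, then $f\in\cC$. Conversely, every $f\in\cC$ has a conjugate which has positive density over some number field.
\end{theorem}

This is also unconditional. Together with Theorem~\ref{thm:abc} it gives the following classification.

\begin{cor}\label{cor:class}
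Let $f\in\K[X]$ be of degree $d\ge2$. Suppose that $f$ is monic with algebraic integer coefficients, or that $d=mp^k$ with a prime $p>m$ and $k\ge1$. If $f$ is not postcritically finite, assume the $abc$ conjecture for number fields. Then $\delta_f>0$ implies $f\in\cC$.
\end{cor}

The condition on $d$ holds for all $d\le23$ except $d=12$. Under $abc$, the only polynomials which remain unclassified are the postcritically finite ones outside $\cI$.

\section{Preliminaries}

\subsection{Notation, general conventions and definitions}
The symbols $O$, $o$ and $\ll$ have their usual meaning, and the implied constants may depend on the maps, curves and fields which have been fixed. We write $h$ for the absolute logarithmic height and $\hh_f$ for the canonical height. A point is {\it wandering} if it is not pre-periodic, equivalently if $\hh_f$ is positive at it.

The {\it weight} of a prime $\frp$ of a number field $\LL$ is $\wt\frp=\log\Nm\frp/[\LL:\Q]$, and the weight of a set of primes is the sum of their weights. Each curve over $\LL$ comes with a smooth model outside a finite set of places $\cS$. For $\frp\notin\cS$, a finite Galois-stable set $D$ and an $\LL$-rational point $y\notin D$, we write $(D\cdot y)_\frp\in\Z_{\ge0}$ for the intersection multiplicity. We say that $y$ {\it meets} $D$ at $\frp$ if it is positive. For $x\in\PP^1(\LL)\setminus\{0\}$ we put $\nu^+_\frp(x)=(\{0\}\cdot x)_\frp$.

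A {\it full cycle} on a finite set is a permutation with one orbit. An {\it $e$-group} is a finite group whose order has only prime factors dividing $e$. The stabiliser of $\omega$ in $\Gamma$ is $\Gamma_\omega$.

We put $G=\Gal(\ovQ/\K)$ and $G_\LL=\Gal(\ovQ/\LL)$. Let $V_n$ be the set of zeros of $f^{(n)}$ and let $G(n)$ be the kernel of the action of $G$ on $V_n$. Let $c_n$ be the Haar measure of the set of $\sigma\in G$ which are full cycles on $V_n$.

If some $\Phi_n$ is reducible or some $c_n$ vanishes, then $\cP_f$ is finite. {\it So we always assume that all $\Phi_n$ are irreducible and all $c_n$ are positive.} Then $\#V_n=d^n$, the sets $V_n$ are disjoint, and no critical value of $f$ has $0$ in its orbit.

\subsection{Primes dividing orbits}\label{sec:abc}
The $abc$ conjecture for $\LL$ asserts that for each $\eps>0$ and all $x\in\LL\setminus\{0,1\}$, the primes at which $x$ meets $\{0,1,\infty\}$ have weight at least $(1-\eps)h(x)-O(1)$. It implies that for a fixed finite Galois-stable set $D\subset\PP^1$, the primes at which $x\notin D$ meets $D$ have weight at least $(\#D-2-\eps)h(x)-O(1)$, see~\cite[Proposition~3.4]{GNT}.

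\begin{lemma}\label{lem:abc}
Assume $abc$ for $\LL$ and let $x\in\PP^1(\LL)$ be wandering. The primes with $\nu^+_\frp(f^{(n)}(x))=1$ have weight $d^n\hh_f(x)+o(d^n)$. Those with $\nu^+_\frp(f^{(n)}(x))\ge2$ have weight $o(d^n)$.
\end{lemma}

\begin{proof}
For any fixed $j$, apply the above bound to $D=V_j$ and the point $f^{(n-j)}(x)$. The primes with $\nu^+_\frp(f^{(n)}(x))>0$ thus have weight at least $(1-3d^{-j})d^n\hh_f(x)-O(1)$. On the other hand, $\sum_\frp\nu^+_\frp(f^{(n)}(x))\wt\frp\le d^n\hh_f(x)+O(1)$.
\end{proof}

We also use the standard description of inertia in the fibres of a cover~\cite{Beck,Con}.

\begin{lemma}\label{lem:spec}
Let $Z\to Y$ be a Galois cover of curves over $\LL$ with rational branch points. For all but finitely many $\frp$, the following holds for every finite extension $E/\LL_\frp$ and every non-branch point $y'\in Y(E)$. If $y'$ meets no branch point, then its fibre is unramified over $E$. If it meets a branch point $y$ with multiplicity one in the normalised valuation of $E$, then the inertia group of its fibre is conjugate to the inertia group of the cover at $y$.
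\end{lemma}

\subsection{Small points on curves}
Let $F\in\LL(X)$ be of degree at least $2$, and let $\pi:Y\to\PP^1$ be a cover over $\LL$, with $Y$ smooth, projective and geometrically irreducible. Let $\overline\cL$ be the pullback of $\cO(1)$ with the canonical metric of $F$. For a place $v$, let $\mu_v$ be the pullback of the canonical measure of $F$ to the Berkovich curve of $Y$, scaled to have mass one. The next statement is a special case of~\cite[Theorem~3.1]{Yuan} and~\cite[Lemme~6.1]{CLT}.

\begin{lemma}\label{lem:equi}
Let $y_n\in Y(\ovQ)$ be distinct points with $\hh_F(\pi(y_n))\to0$, and let $D_n$ be the $G_\LL$-orbit of $y_n$. Then the sets $D_n$ equidistribute with respect to $\mu_v$ for each $v$. Moreover, $h_{\overline\cM}(y_n)\to(\overline\cL\cdot\overline\cM)/\deg\pi$ for every hermitian line bundle $\overline\cM$ on a model of $Y$.
\end{lemma}

\begin{lemma}\label{lem:upper}
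In this situation let $y\in Y(\LL)$, and let $\cS$ contain the Archimedean places and those where $F$, $Y$ or $\pi$ has bad reduction. Then
$$
\limsup_{n\to\infty}\frac1{\#D_n}\sum_{\frp\notin\cS}(D_n\cdot y)_\frp\wt\frp\le\frac{\hh_F(\pi(y))}{\deg\pi}.
$$
\end{lemma}

\begin{proof}
Take $\cM=\cO(y)$, with local heights $\lambda_v$ given for $v\notin\cS$ by the smooth model. Then
$$
\overline\cL\cdot\overline\cM=\hh_F(\pi(y))+\deg\pi\sum_{v\in\cS}\int\lambda_v\,d\mu_v.
$$
The left side of the claimed inequality is the limit superior of $h_{\overline\cM}(y_n)$ minus the averages of $\lambda_v$ over $D_n$ for $v\in\cS$. Each $\lambda_v$ is lower semicontinuous, so the limit inferior of its averages is at least $\int\lambda_v\,d\mu_v$.
\end{proof}

\subsection{Primitive groups and polynomials}
The following classification is given in~\cite[Theorem~3]{Jon}.

\begin{lemma}\label{lem:prim}
Let $M\le S_e$ be primitive and contain a full cycle. Then either $e$ is prime and $C_e\le M\le\mathrm{AGL}_1(e)$, or $M=S_4$, or $M$ is almost simple and $2$-transitive.
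\end{lemma}

In the last case the socle $S$ is not an $e$-group. Indeed, $S$ is not regular, and the orbits of $S_\omega$ on the remaining $e-1$ points all have the same length. If $M$ is the monodromy group of a polynomial, then in the first case it is cyclic or dihedral, by the Riemann--Hurwitz formula.

Next we need a consequence of~\cite[Theorem~1.4]{ZM}, see also~\cite{Pak}.

\begin{lemma}\label{lem:ZM}
Let $f\in\ovQ[X]$ be of degree $d\ge 2$ and not conjugate to $X^d$ or $\pm T_d$, and fix $j$. If $A\circ B$ is an iterate of $f$ and $\deg B$ is large enough, then $B=B'\circ f^{(j)}$ for a polynomial $B'$.
\end{lemma}

Statements like the next one appear in~\cite{And,Eps}.

\begin{lemma}\label{lem:pcf}
A postcritically finite polynomial as in Corollary~\ref{cor:class} belongs to $\cI$.
\end{lemma}

\begin{proof}
Suppose that $f$ is monic and integral at a place above a prime $p\mid d$. Non-integral points have infinite orbits, so the critical points are integral. Hence $f'/d$ is integral and $f'$ reduces to zero.

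Now let $d=mp^k$ with $m<p$, and conjugate $f$ to be monic with $f(0)=0$. Let $r$ be a root of largest $p$-adic absolute value. It suffices to exclude $|r|>1$. In that case points with $|z|>|r|$ have infinite orbits. So $A(X)=r^{-d}f(rX)$ is monic and integral, its critical points are integral, and its critical values reduce to zero. As $A'/d$ is integral, the reduction $\overline A$ is a polynomial in $X^{p^k}$. Its roots therefore have multiplicities $m_ip^k$ with $m_i<p$. The reduction of $A'/(dA)$ has residue $m_i/m\ne0$ at each of them. It has a simple zero at $\infty$ and no other zero, since every root of the reduction of $A'/d$ is a root of $\overline A$. So it has only one pole, whereas $0$ and $1$ are both roots of $\overline A$.
\end{proof}

\section{Full cycles in imprimitive groups}\label{sec:groups}

In this section $G$ is any group acting transitively on finite sets
$$
\Lambda_0\leftarrow\Lambda_1\leftarrow\cdots\leftarrow\Lambda_N,
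$$
linked by equivariant maps, and $G(i)$ is the kernel of the action on $\Lambda_i$. We may assume that $G(N)=1$. Fix $i$, and let $e$ be the size of the fibres of $\Lambda_{i+1}\to\Lambda_i$. The {\it local group} of $\Gamma\le G$ at $\omega\in\Lambda_i$ is the group induced by $\Gamma_\omega$ on the fibre over $\omega$.

The first lemma is the counting argument of~\cite[Proposition~2.1]{Kon2}.

\begin{lemma}\label{lem:class}
The proportion of full cycles on $\Lambda_{i+1}$ in a coset of $G(i)$ is a multiple of $1/e$. So is the proportion of any subset of them which is stable under conjugation by $G(i)$ and multiplication by $G(i+1)$.
\end{lemma}

\begin{proof}
A full cycle generates its own centraliser. So its centraliser in $G(i)/G(i+1)$ has order $e$.
\end{proof}

\begin{lemma}\label{lem:sylow}
Suppose that $j\le i$ and every element of $\sigma G(j)$ is a full cycle on $\Lambda_{i+1}$. Then the local groups of $G(j)$ at points of $\Lambda_i$ are $e$-groups.
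\end{lemma}

\begin{proof}
Let $\ell\nmid e$ be prime and let $\tau\in G(j)_\omega$ be an $\ell$-element. Let $R$ be a Sylow $\ell$-subgroup of $G(j)$ containing $\tau$. By the Frattini argument, some $\sigma'\in\sigma G(j)$ normalises $R$. Use $\sigma'$ to identify $\Lambda_{i+1}$ with a cyclic group. The orbits of $R$ become the cosets of a subgroup of $\ell$-power order, and the fibres become the cosets of the subgroup of order $e$. Two such cosets share at most one point, so $\tau$ is trivial on the fibre over $\omega$.
\end{proof}

Now let $e$ be prime and let $\sigma$ be a full cycle on $\Lambda_{i+1}$. Write $\Lambda_{i+1}=\Lambda_i\times\F_e$ so that $\sigma^{\#\Lambda_i}$ acts as $(\omega,x)\mapsto(\omega,x+1)$.

\begin{lemma}\label{lem:psi}
Suppose that $j\le i$ and the local groups of $G(j)$ at points of $\Lambda_i$ have order $e$. Then each $\tau\in\langle\sigma\rangle G(j)$ acts as $(\omega,x)\mapsto(\tau\omega,x+t_\omega)$, and $\psi(\tau)=\sum_\omega t_\omega$ is a homomorphism. If $\tau$ is a full cycle on $\Lambda_i$, then it is one on $\Lambda_{i+1}$ exactly when $\psi(\tau)\ne0$.

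If all elements of $\sigma G(j)$ are full cycles on $\Lambda_{i+1}$, then the hypothesis holds and $\psi(G(j))=0$.
\end{lemma}

\begin{proof}
Given $\tau$ and $\omega$, write $\tau=\sigma^k\tau'$ with $\tau'\omega=\omega$. The group $\langle\sigma\rangle G(j)/G(j)$ acts regularly on $\Lambda_j$, so $\tau'\in G(j)$. Hence $\tau'$ acts on the fibre over $\omega$ as a power of $\sigma^{\#\Lambda_i}$. Thus $\tau$ commutes with $\sigma^{\#\Lambda_i}$ on $\Lambda_{i+1}$, and the first claims follow. For the last one, use Lemma~\ref{lem:sylow} and note that $\psi$ does not vanish anywhere on $\sigma G(j)$.
\end{proof}

\begin{lemma}[Gap principle]\label{lem:gap}
Suppose that the fibres of all the maps $\Lambda_{i+1}\to\Lambda_i$ have size at most $d$. Then the proportion of full cycles on $\Lambda_N$ in a coset $\sigma G(m)$ is either $1$ or at most $1-d^{-2}$.
\end{lemma}

\begin{proof}
Refining the chain, we assume that all local groups of $G$ are primitive. Suppose that the proportion lies strictly between $1-d^{-2}$ and $1$. There is $i\ge m$ such that all elements of $\sigma G(m)$ are full cycles on $\Lambda_i$, but some are not full cycles on $\Lambda_{i+1}$. Call the latter elements bad.

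By Lemma~\ref{lem:class}, some coset of $G(i)$ in $\sigma G(m)$ has no bad element. So by Lemma~\ref{lem:sylow}, the local group of $G(i)$ at $\omega\in\Lambda_i$ is an $e$-group. It contains an $e$-cycle and is normal in a primitive group. By Lemma~\ref{lem:prim}, $e$ is prime and this local group has order $e$.

Let $j\ge m$ be minimal such that the local group of $G(j)$ at $\omega$ has order $e$. By Lemma~\ref{lem:psi}, the proportion of bad elements in a coset of $G(j)$ inside $\sigma G(m)$ is either $0$ or at least $1/d$. Hence $j>m$. By the minimality of $j$ and Lemma~\ref{lem:sylow}, every coset of $G(j-1)$ inside $\sigma G(m)$ has a bad element. By Lemma~\ref{lem:class}, at least $1/d$ of the cosets of $G(j)$ inside it have one. So the bad elements have proportion at least $d^{-2}$, a contradiction.
\end{proof}

\section{Galois groups above deep preimages}

\subsection{Set-up}\label{sec:setup}
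We return to $G=\Gal(\ovQ/\K)$. We say that $\sigma$ {\it saturates} $[m,n]$ if every element of $\sigma G(m)$ is a full cycle on $V_n$. It then saturates all subintervals.

Let $\LL/\K$ be a finite Galois extension and let $k$ be the largest divisor of $[\LL:\K]$ coprime to $d$. If $\sigma$ is a full cycle on $V_{n+1}$ and $n$ is large, then
\begin{equation}\label{eq:power}
\sigma^{kd^n}\in G_\LL\cap G(n),
\end{equation}
and this element is a $d$-cycle on each fibre of $V_{n+1}\to V_n$. Taking $\LL$ large, we see that the geometric monodromy group of $f$ contains a $d$-cycle. So $\ovQ(X)/\ovQ(f)$ has at most one intermediate field of each degree, and these fields descend to $\K$. By L\"uroth's theorem, $f=g_1\circ\cdots\circ g_s$ with $g_i\in\K(X)$ indecomposable over $\ovQ$. If $f$ is a polynomial, we take the $g_i$ to be polynomials.

For a factor $g=g_i$ of degree $e$, we write
$$
f=u\circ g\circ w,\qquad F=g\circ w\circ u,\qquad\Omega_n=u^{-1}(V_n)=F^{-n}(\Omega_0).
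$$
Local groups at $\omega\in\Omega_n$ refer to the action on $g^{-1}(\omega)$. The geometric monodromy group $M$ of $g$ is as in Lemma~\ref{lem:prim}, and we call $g$ {\it cyclic} or {\it dihedral} if $M$ is. We call $\gamma$ wandering if it is so for $F$, equivalently if $u(\gamma)$ is so for $f$. We have $\#\Omega_n\,\hh_F(\gamma)=d^n\hh_f(u(\gamma))$.

From now on $\LL/\K$ is Galois, and so large that $V_d$, the $d$th roots of unity, and the finitely many points, covers and deck transformations under discussion are defined over $\LL$. The set $\Omega_n$ splits into at most $[\LL:\K]$ orbits of $G_\LL$, all of the same size.

The set $\cS$ is finite, sufficiently large and independent of $n$. It contains the primes of residue characteristic at most $d$. It also contains the primes at which two points of $V_d$ meet, and those at which the orbit of a pre-periodic critical value of $f$ meets $0$.

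We say that $\frp\notin\cS$ is {\it unramified at level $m$} if its inertia groups lie in $G(m)$. A prime without this property divides $f^{(j)}(c)$ for a critical point $c$ and some $j\le m$. Hence
\begin{equation}\label{eq:old}
\wt\{\frp\notin\cS:~\frp\text{ is ramified at level }m\}\ll d^m.
\end{equation}
Inertia groups at $\frp\notin\cS$ are tame, so they act on each $V_n$ through cyclic groups.

\subsection{Distribution of simple primes}
Let $\gamma\in\PP^1(\LL)$ be wandering. We call $\frp\notin\cS$ {\it simple} for $(\gamma,n)$ if
$$
(\Omega_n\cdot\gamma)_\frp=\nu^+_\frp\bigl(f^{(n)}(u(\gamma))\bigr)=1.
$$
Fix a Galois cover $W\to\PP^1$. For each $G_\LL$-orbit $O\subseteq\Omega_n$, choose a point of $W$ above some $\omega\in O$. Let $H_O$ be its decomposition group over $\LL(\omega)$, and let $\pi_O:W/H_O\to\PP^1$ be the quotient cover. The image of our point in $W/H_O$ is rational over $\LL(\omega)$, so $\pi_O$ maps its orbit $\widetilde O$ bijectively onto $O$. Writing $e_y$ for ramification indices, we have
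$$
(\Omega_n\cdot\gamma)_\frp=\sum_O\ \sum_{y\in\pi_O^{-1}(\gamma)}e_y\,(\widetilde O\cdot y)_\frp.
$$
So a simple prime {\it belongs} to exactly one pair $(O,y)$, and this pair has $e_y=1$.

\begin{lemma}\label{lem:simple}
The simple primes belonging to $(O,y)$ have weight at most
$$
\frac{\#O}{\deg\pi_O}\,\hh_F(\gamma)+o(d^n).
$$
Under $abc$, for all large $n$, every $\pi_O$ is unramified over $\gamma$, and the simple primes belonging to each pair $(O,y)$ have weight $\gg d^n$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for $H_O$, and $\hh_F\ll d^{-n}$ on $\Omega_n$. So the bound follows from Lemma~\ref{lem:upper}. Under $abc$, the total weight is $\#\Omega_n\,\hh_F(\gamma)+o(d^n)$ by Lemma~\ref{lem:abc}. This is only possible if each $\pi_O$ has $\deg\pi_O$ unramified points over $\gamma$, and the bound is asymptotically attained at each of them.
\end{proof}

\subsection{Cyclic factors}\label{sec:cyclic}
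Let $g$ be cyclic, of prime degree $e$, with critical values $\gamma_1,\gamma_2$. Put
$$
x_n=f^{(n)}(u(\gamma_1)),\qquad y_n=f^{(n)}(u(\gamma_2)).
$$
There are M\"obius maps $\lambda,\theta\in\LL(X)$ with $\theta\circ g=\lambda^e$, $\theta(\gamma_1)=0$ and $\theta(\gamma_2)=\infty$. We scale them so that $\lambda=1$ at some $\K$-rational point. Each $\sigma\in G$ either fixes both $\lambda$ and $\theta$ or inverts both. Accordingly we put $\sigma*z=\sigma(z)^{\pm1}$ for $z\in\ovQ^*$, which makes $\lambda$ and $\theta$ equivariant. On the $e$th roots of unity this action is $\zeta\mapsto\zeta^{\chi(\sigma)}$, for a character $\chi:G\to\F_e^*$.

Suppose that $\sigma$ saturates $[m,n+1]$, where $d\le m\le n$. The element $\sigma^{\#\Omega_n}$ is an $e$-cycle on each fibre of $g$ over $\Omega_n$. So the order $r$ of $\chi(\sigma)$ divides $\#\Omega_n$, and since $r<d$ it divides $d^d$. Let $\Delta_i=\sigma^i\Delta_0$, $0\le i<r$, be the orbits of $\sigma^r$ on $V_d$. Their preimages $\Omega_{n,i}$ are the orbits of $\sigma^r$ on $\Omega_n$. We put
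$$
\Sigma_i=\prod_{\omega\in\Omega_{n,i}}\theta(\omega)\in\LL^*.
$$
Lift $f$ and $u$ to homogeneous maps $\mathbf f$ and $\mathbf u$, and lift $\gamma_1,\gamma_2$ to vectors so that $\theta$ is the quotient of the determinants with these vectors. This gives lifts $\mathbf x_n,\mathbf y_n\in\LL^2$ of $x_n,y_n$. If $\Psi_i$ is a form with divisor $\Delta_i$, then
\begin{equation}\label{eq:Sigma}
\Sigma_i=\Psi_i(\mathbf x_{n-d})/\Psi_i(\mathbf y_{n-d}).
\end{equation}

\begin{lemma}\label{lem:cyclic}
With these assumptions, the following hold.
\begin{itemize}
\item[(a)] Let $\frp\notin\cS$ be unramified at level $m$, and put $a=\nu^+_\frp(x_n)$, $b=\nu^+_\frp(y_n)$. Then $e\mid a$ if and only if $e\mid b$. If $a=b=1$, then $x_{n-d}$ and $y_{n-d}$ meet the same $\Delta_i$ at $\frp$.
\item[(b)] We have $\sigma^r*\Sigma_0=\Sigma_0$, but $\sigma^r*z\ne z$ for every $z$ with $z^e=\Sigma_0$.
\end{itemize}
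\end{lemma}

\begin{proof}
On the fibres over $\Omega_{n,0}$, the element $\sigma^{\#\Omega_n}$ multiplies $\lambda$ by an $e$th root of unity $\zeta\ne1$. On those over $\Omega_{n,i}$ it multiplies $\lambda$ by $\zeta^{\chi(\sigma)^i}$. Use the coordinates of Lemma~\ref{lem:psi} on $g^{-1}(\Omega_n)$, and let $z_i$ be the product of $\lambda((\omega,0))$ over $\omega\in\Omega_{n,i}$. Then $z_i^e=\Sigma_i$. We have $\sigma^r*z_0=\zeta z_0$, and $\sigma^r$ fixes the $e$th roots of unity under $*$. This gives~(b).

Let $\tau\in G_\LL\cap G(m)$ generate the tame inertia at $\frp$. Then $\tau(z_i)/z_i$ is $\zeta$ raised to the power $\chi(\sigma)^i\sum_{\omega\in\Omega_{n,i}}t_\omega$. It also equals $\zeta_1^{\nu_\frp(\Sigma_i)}$, for a primitive $e$th root of unity $\zeta_1$ independent of $i$. So the relation $\psi(\tau)=0$ reads
$$
\sum_i\chi(\sigma)^{-i}\nu_\frp(\Sigma_i)\equiv0\pmod e.
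$$
Each of $x_{n-d}$ and $y_{n-d}$ meets at most one point of $V_d$ at $\frp$. By~\eqref{eq:Sigma} we get $\chi(\sigma)^{-i}a\equiv\chi(\sigma)^{-i'}b\pmod e$, where $\Delta_i$ and $\Delta_{i'}$ are the sets which they meet, if any. This gives~(a).
\end{proof}

\subsection{Polynomial factors which are neither cyclic nor dihedral}\label{sec:link}
Let $g$ be such a factor. Put $\overline M=M$ if $M$ is almost simple, and $\overline M=S_4/V\cong S_3$ if $M=S_4$, where $V$ is the normal Klein subgroup. The group $\overline M$ has a unique minimal normal subgroup $S$, whose order has a prime factor $\ell\nmid e$.

For a non-constant polynomial $A$, let $\cG$ be the Galois group of $A(g(X))-t$ over $\ovQ(t)$, and let $\Lambda$ be the set of roots of $A(X)-t$. Let $\Gamma$ be the kernel of the action of $\cG$ on $\Lambda$. For $\omega\in\Lambda$, the action on $g^{-1}(\omega)$ gives a surjection $r_\omega:\cG_\omega\to\overline M$. We call $\omega$ and $\omega'$ {\it linked} if $r_\omega$ and $r_{\omega'}$ have the same kernel on $\Gamma$.

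\begin{lemma}\label{lem:link}
Each class of linked roots has at most $6e$ elements. If $\omega$ and $\omega'$ are not linked, then $r_\omega(\Gamma\cap\ker r_{\omega'})\supseteq S$.
\end{lemma}

\begin{proof}
The group $J=r_\omega(\Gamma)$ is normal in $\overline M$. It contains the image of an $e$-cycle, by inertia at infinity. So $J\supseteq S$, and $J=S_3$ if $M=S_4$. Thus $J$ has trivial centraliser in $\overline M$, and each non-trivial normal subgroup of $J$ contains $S$. The kernels on $\Gamma$ all have the same order, so the second claim follows.

Let the class of $\omega$ have $D$ elements. Its stabiliser has fixed field $\ovQ(B(\omega))$, for a polynomial $B$ of degree $D$. This stabiliser acts by conjugation on $\Gamma/(\Gamma\cap\ker r_\omega)\cong J$, and on $\cG_\omega$ this action has kernel $\ker r_\omega$. So the $\overline M$-cover attached to $g$ is a component of the pullback under $B$ of a Galois cover of $\PP^1$, with some group $M'\supseteq\overline M$.

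Let $n_b$ be the ramification index of the latter cover at a finite point $b$. Every point of $B^{-1}(b)$ which is not a critical value of $g$ has multiplicity divisible by $n_b$. Hence
$$
D-1\ge\sum_{b:\,n_b>1}\bigl(D-\#B^{-1}(b)\bigr)\ge D\sum_b(1-1/n_b)-(e-1).
$$
If $D>6e$, the last sum is less than $7/6$. So there is at most one finite branch point, or there are two, both with $n_b=2$. In either case $M'$ is solvable and its inertia group at infinity is a normal cyclic subgroup. Then $\overline M=S_3$, and its inertia group at infinity lies in a normal cyclic subgroup of $S_3$. This is impossible, as a $4$-cycle maps to a transposition.
\end{proof}

\subsection{Inseparable reduction}
Let $\M$ be the completed maximal unramified extension of a $p$-adic field, and let $\dist$ be the chordal metric on $\PP^1(\overline\M)$. Let $F\in\M[X]$ be monic and integral, with $F'$ reducing to zero. Let $\Omega_0\subset\M$ be a finite set which is disjoint from the orbits of the critical values, and put $\Omega_n=F^{-n}(\Omega_0)$. Good reduction gives
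\begin{equation}\label{eq:dist}
\dist(F^{(n)}(x),b)=\prod_{F^{(n)}(\beta)=b}\dist(x,\beta).
\end{equation}

For $\rho<1$, we write $\alpha\approx_\rho\alpha'$ if some $\sigma\in\Gal(\overline\M/\M)$ satisfies
$$
\sigma\alpha=\alpha'\qquad\text{and}\qquad\dist(\sigma z,z)\le\rho\quad\text{for all }z\in\M(\alpha).
$$
This relation is symmetric and is preserved by $F$. Fix $m\ge1$ and $0<\rho_0<1$. We call $\alpha\in\Omega_n$ {\it $\rho$-bad} if there is a {\it partner} $\alpha'$ with
$$
F^{(m)}(\alpha')=F^{(m)}(\alpha),\qquad\dist(\alpha,\alpha')\le\rho_0,\qquad\alpha\not\approx_\rho\alpha'.
$$

\begin{lemma}\label{lem:local}
For each $c>0$ there is $\rho<1$ such that, for infinitely many $n$, the proportion of $\rho$-bad points in $\Omega_n$ is less than $c$.
\end{lemma}

\begin{proof}
Choose $j$ with $p^{-j}<c/2$. Let $\varpi$ be a uniformiser of $\M'=\M(\Omega_j)$, and choose $k\ge1$ so that distinct points of $\Omega_j$ are at distance at least $|\varpi|^k$. Put
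$$
R=\rf{2km/c}\qquad\text{and}\qquad\rho=\rho_0^{1/(kd^R)},
$$
where $\rf{\cdot}$ denotes the ceiling and $d=\deg F$.

In each residue class $C$ choose a point $x_C\in\PP^1(\M)$. For $n\ge j$, we call $\alpha\in\Omega_n\cap C$ {\it typical} if
$$
\dist(F^{(n-j)}(x_C),F^{(n-j)}(\alpha))\ge|\varpi|^k.
$$
The map $F^{(n-j)}$ sends $\Omega_n\cap C$, with fibres of equal size, onto the points of $\Omega_j$ in one residue class. By inseparability there are at least $p^j$ such points, and at most one of them violates the inequality. So the typical points have proportion greater than $1-c/2$.

Let $\alpha\in C$ be typical and let $A$ be the set of $\beta\in C$ with $F^{(n-j)}(\beta)=F^{(n-j)}(\alpha)$. We claim that
\begin{equation}\label{eq:claim}
\text{among any $k+1$ points of $A$ in a disc of radius $\rho^k$, two satisfy $\approx_\rho$.}
\end{equation}
Using the coordinate $1/X$ if necessary, we assume that $x_C$ is integral. For each Galois orbit over $\M'$ in $A$, pick a point $\beta$, and let $k_\beta\ge1$ be the normalised valuation of $\beta-x_C$ in $\M'(\beta)$. By~\eqref{eq:dist} we have $\sum k_\beta\le k$. A uniformiser $\pi$ of $\M'(\beta)$ generates its ring of integers over that of $\M$. So $\beta-x_C=\phi(\pi)$, for an integral power series $\phi$ over $\M$ of Weierstrass degree $k_\beta$. By Weierstrass preparation, the preimage under $\phi$ of a disc of radius $\rho^k$ is covered by $k_\beta$ discs of radius $\rho$. If $\sigma\pi$ and $\sigma'\pi$ lie in the same one, then $\sigma\beta\approx_\rho\sigma'\beta$. This proves~\eqref{eq:claim}.

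Suppose now that the $\rho$-bad points have proportion at least $c$ at all large levels, and take $n$ large. The average over $\alpha\in\Omega_n$ of the number of $\rho$-bad points among $F^{(i)}(\alpha)$, $0\le i<R$, is at least $cR$. So this number is at least $cR/2\ge km$ for a proportion at least $c/2$ of all $\alpha$. Hence there is a typical $\alpha$, and indices $i_1<\dots<i_k<R$ with gaps at least $m$, such that each $F^{(i_s)}(\alpha)$ is $\rho$-bad. Let $\beta_s$ be a partner of it.

By~\eqref{eq:dist} there is $\alpha_s$ with $F^{(i_s)}(\alpha_s)=\beta_s$ and $\dist(\alpha_s,\alpha)\le\rho^k$. Put $\alpha_0=\alpha$. All these points lie in $A$, so $\alpha_s\approx_\rho\alpha_t$ for some $0\le s<t\le k$. Applying $F^{(i_t)}$, we get $F^{(i_t)}(\alpha)\approx_\rho\beta_t$, a contradiction.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:density}}
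Let $\cO\subseteq G$ be the set of elements which are full cycles on every $V_n$. It has measure $c=\lim c_n$. By the Chebotarev theorem, $\cP_f$ has upper density at most $c$.

Let $\cO_n$ be the union of the cosets of $G(n)$ contained in $\cO$, and let $c_n'$ be its measure. Lemma~\ref{lem:gap} gives $c_n-c\ge d^{-2}(c_n-c_n')$. Hence $c_n'\to c$.

Let $d^n>2d-2$. Take a prime $\frp$ of good reduction and residue characteristic greater than $d$, with $\Phi_n$ separable modulo $\frp$ and with Frobenius in $\cO_n$. Then $\Phi_n$ is irreducible modulo $\frp$. The critical values of the iterates of the reduction of $f$ have degree at most $2d-2$ over the residue field, so they are not roots of $\Phi_n$. Thus every $\Phi_{n+k}$ is separable modulo $\frp$. Since Frobenius lies in $\cO$, it is also irreducible. So $\cP_f$ contains all but finitely many of the primes with Frobenius in $\cO_n$, and the theorem follows with $\delta_f=c$.

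For later use we record a consequence. If $\delta_f>0$, then for some $n_0\ge d$, one element $\sigma$ saturates all the intervals $[n_0,n]$. Let $\LL$ contain $V_{n_0}$. By Lemma~\ref{lem:sylow}, for every factor $g$,
\begin{equation}\label{eq:egroup}
\text{the local groups of $G_\LL$ at all points of $\Omega_n$, $n\ge n_0$, are $e$-groups.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:abc}}
We show that for some $m$, only finitely many of the intervals $[n,n+m]$ are saturated. Suppose the contrary. Then there are arbitrarily long saturated intervals arbitrarily far from the origin.

Some factor $g$ has a wandering critical value $\gamma$. We apply Lemma~\ref{lem:simple} to the Galois closure $W$ of $g$, so that $H_O\le M$ is the local group of $G_\LL$ at $\omega\in O$. By~\eqref{eq:old}, there is $m$ with the following property. For all large $n$ and every pair $(O,y)$, some simple prime belonging to $(O,y)$ is unramified at level $n-m$. Let $n$ be large and let $\sigma$ saturate $[n-m,n+1]$.

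\medskip\noindent{\it Step 1: the factor $g$ is cyclic and both its critical values are wandering.}
Let $N\ne1$ be the normal subgroup of $M$ generated by the inertia groups over the wandering critical values. Lemma~\ref{lem:simple} gives $N\le H_O$. Let $P$ be the local group of $G_\LL\cap G(n-m)$ at $\omega$. It is normal in $H_O$. It is an $e$-group by Lemma~\ref{lem:sylow}, and it contains an $e$-cycle by~\eqref{eq:power}. We go through the cases of Lemma~\ref{lem:prim}.

If $M$ is almost simple, then its socle lies in $N$ and so normalises $P\ne1$. Hence the socle lies in $P$, which is impossible as it is not an $e$-group.

Let $M=S_4$. Since $S_4$ has no normal $2$-subgroup containing a $4$-cycle, $H_O\ne S_4$. So $N=V$ is the normal Klein subgroup and $H_O$ is dihedral of order $8$. The cubic cover $W/H_O\to\PP^1$ is unramified over the wandering critical values, and it has total ramification at least $4$. At any other point its ramification is at most that of $g$. The total for $g$ is $6$, and each wandering critical value contributes $2$. So $\gamma$ is the only wandering critical value.

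The local group of $G(n-m)$ is a $2$-group with a $4$-cycle, so it preserves exactly one partition of $g^{-1}(\omega)$ into two pairs. These pairs form a $G$-set $\Omega'$ which maps to $\Omega_n$ with fibres of size $2$. Let $H'\le H_O$ be the subgroup preserving each pair. Then $H'\cap V$ has order $2$, so $W/H'\to W/H_O$ is branched at some point $y$ over $\gamma$. Take a simple prime $\frp$ which belongs to $(O,y)$ and is unramified at level $n-m$, and let $\tau\in G(n-m)$ generate its tame inertia. Exactly one cycle of $\tau$ on $\Omega_n$ meets a critical value of $g$ at $\frp$, and it does so with multiplicity one. By Lemma~\ref{lem:spec}, the first return map of $\tau$ to a fibre of $\Omega'$ is non-trivial over this cycle and trivial over all the others. Thus $\psi(\tau)\ne0$, contrary to Lemma~\ref{lem:psi}.

So $e$ is prime and $P=C_e$. By Lemma~\ref{lem:spec}, a simple prime which is unramified at level $n-m$ puts a conjugate of the inertia group over $\gamma$ inside $P$. So $g$ is totally ramified over $\gamma$, and likewise over every wandering critical value. If $\gamma$ is the only one, the argument just given, with $\Omega'=g^{-1}(\Omega_n)$, again yields $\psi(\tau)\ne0$. So there are two of them, and a map with two totally ramified values is cyclic.

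\medskip\noindent{\it Step 2: the two critical orbits lie on a curve.}
We use the notation of Section~\ref{sec:cyclic}, and assume that $\eta=\hh_f(x_0)\ge\hh_f(y_0)$. By Lemma~\ref{lem:abc}, \eqref{eq:old} and Lemma~\ref{lem:cyclic}(a), there is $m$ with the following property. If $n$ is large and $[n-m,n+1]$ is saturated, then the primes at which both $x_n$ and $y_n$ meet $0$ have weight at least $\eta d^n/2$.

There is a non-zero form $\Theta$ over $\LL$, of bidegree $(5d^{25},5d^{25})$ on $\PP^1\times\PP^1$, which vanishes to order at least $d^{25-j}$ at every point of $V_j\times V_j$, for $1\le j\le25$. Indeed, this is a system of at most $25d^{50}$ linear conditions on $(5d^{25}+1)^2$ coefficients.

Let $n$ be large and let $[n-m,n+26]$ be saturated. Outside a fixed finite set of primes, if both $x_{n+j}$ and $y_{n+j}$ meet $0$ at $\frp$, then $(x_n,y_n)$ reduces to a point of $V_j\times V_j$, and this happens for at most one $j\le 25$. Then $\Theta$, evaluated at $\frp$-primitive coordinates of $(x_n,y_n)$, has valuation at least $d^{25-j}$. If $\Theta(x_n,y_n)\ne0$, the product formula gives
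$$
\frac{25}2\,\eta d^{n+25}-O(1)\le5d^{25}\bigl(h(x_n)+h(y_n)\bigr)+O(1)\le10\,\eta d^{n+25}+O(1),
$$
which is false. So $\Theta(x_n,y_n)=0$ for arbitrarily long runs of consecutive $n$.

Let $Z$ be the zero set of $\Theta$. The closed sets $\bigcap_{0\le i\le k}(f\times f)^{-i}(Z)$ decrease with $k$, so they stabilise. Therefore $(x_n,y_n)\in Z$ for all large $n$. Hence there is an irreducible curve which is invariant under some iterate $(f\times f)^{(k)}$ and contains $(x_n,y_n)$ for all large $n$ in one residue class modulo $k$.

Let $C$ be its normalisation, and let $z_n\in C$ be the lifts of these points. The projections $\pi_1,\pi_2:C\to\PP^1$ are non-constant, and there is $\phi:C\to C$ of degree $d^k$ with $\pi_i\circ\phi=f^{(k)}\circ\pi_i$. If $C$ had positive genus, then $\phi$ would be unramified. All critical values of all iterates of $f^{(k)}$ would then be branch points of $\pi_1$, and $f$ would be postcritically finite. So $C=\PP^1$. We enlarge $\LL$ so that $C$, the $\pi_i$, the points of $\pi_i^{-1}(V_d)$ and a point $z^*$ with $\pi_1(z^*)=\pi_2(z^*)$ are defined over it.

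\medskip\noindent{\it Step 3: the contradiction.}
Take $m$ large, and then $n$ large with $n-d$ in the above residue class, such that some $\sigma$ saturates $[n-m,n+1]$. We claim that
\begin{equation}\label{eq:div}
\pi_1^*\Delta_0=\pi_2^*\Delta_0
\end{equation}
as divisors. A prime with $\nu^+_\frp(x_n)=1$ is one at which $z_{n-d}$ meets a point $z\in\pi_1^{-1}(V_d)$ where $\pi_1$ is unramified. The primes at which it meets a given $z$ have weight at most $h(z_{n-d})+O(1)=\eta d^{n-d}/\deg\pi_1+O(1)$. Comparing with Lemma~\ref{lem:abc}, we see that $\pi_1$ is unramified over $V_d$, and that every $z$ receives weight $\gg d^n$ from the primes with $\nu^+_\frp(x_n)=1$.

By Lemma~\ref{lem:abc} and~\eqref{eq:old}, one of these primes lies outside any prescribed finite set, is unramified at level $n-m$, and has $\nu^+_\frp(y_n)\le1$. If $\pi_1(z)\in\Delta_0$, then Lemma~\ref{lem:cyclic}(a) shows that $\pi_2(z)$ meets $\Delta_0$ at $\frp$. Hence $\pi_2(z)\in\Delta_0$. The same argument applies with $\pi_1$ and $\pi_2$ interchanged, and~\eqref{eq:div} follows.

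Let $i$ be a large integer, chosen independently of $n$, and let $\Psi=\Psi_0\circ\mathbf f^{(ki)}$, a form of degree $D=d^{d+ki}/r$. Lift $\pi_1,\pi_2$ to homogeneous maps $\Pi_1,\Pi_2$. Pulling back~\eqref{eq:div} by $\phi^{(i)}$, we get $\Psi\circ\Pi_1=\mu\,\Psi\circ\Pi_2$ for a constant $\mu$. The sets $V_j$ are disjoint, so $\Psi$ does not vanish at $\pi_1(z^*)$ for large $i$. The vectors $\Pi_1$ and $\Pi_2$ are proportional at $z^*$, so $\mu$ is a $D$th power in $\LL^*$.

By~\eqref{eq:Sigma}, $\Sigma_0=\Psi(\mathbf x_{n'})/\Psi(\mathbf y_{n'})$ with $n'=n-d-ki$. Here $\mathbf x_{n'}$ and $\mathbf y_{n'}$ are $\LL$-multiples of the values of $\Pi_1$ and $\Pi_2$ at a lift of $z_{n'}$. Therefore $\Sigma_0=b^D$ with $b\in\LL^*$. Since $\sigma^r*\Sigma_0=\Sigma_0$, the quotient $(\sigma^r*b)/b$ is a $D$th root of unity in $\LL$. For large $i$, the power of $e$ in $D$ exceeds that in the number of roots of unity of $\LL$, so this quotient is a $(D/e)$th root of unity. Thus $\sigma^r$ fixes $b^{D/e}$ under $*$, contrary to Lemma~\ref{lem:cyclic}(b).

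\medskip\noindent{\it Step 4: counting primes.}
We now know that for some $m$ and all large $n$, the interval $[n,n+m]$ is not saturated. By Lemma~\ref{lem:gap}, $c_{n+m}\le(1-d^{-2})c_n$. So $c_n\ll d^{-\kappa n}$ for some $\kappa>0$.

The field $\K(V_n)$ has degree at most $\exp(O(d^n))$, and its ramified primes have weight $O(d^n)$. So its discriminant $D_n$ satisfies $\log|D_n|\ll[\K(V_n):\Q]\,d^n$, see~\cite[Section~1]{Ser}. Every $\frp\in\cP_f$ is unramified in this field, and its Frobenius is a full cycle on $V_n$.

By~\cite[Theorem~1.4]{LMO}, the number of primes of norm at most $2Q$ in a given Frobenius class is $\ll Q/\log Q$ times the density of the class, provided that $\log Q\ge C_0(\log|D_n|)^2$. Here $C_0$ and the implied constant are absolute. We can thus take $d^n$ of order $\log\log Q$, and obtain
$$
P_f(Q)\ll c_n\frac Q{\log Q}\ll\frac1{(\log\log Q)^\kappa}\cdot\frac Q{\log Q}.
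$$
Under the GRH, the error term in the Chebotarev theorem is $\ll Q^{1/2}(\log|D_n|+[\K(V_n):\Q]\log Q)$, see~\cite[Th\'eor\`eme~4]{Ser}. We can then take $d^n$ of order $\log Q$, which gives the second bound.

\subsection{Proof of Theorem~\ref{thm:powerful}}
We may assume that $\gamma$ is wandering, and work over $\LL$ as in~\eqref{eq:egroup}.

Suppose first that all factors of $f$ are cyclic or dihedral. Then $f(\gamma)=u(\gamma_1)$ for a finite critical value $\gamma_1$ of some factor $g$. If $g$ is cyclic, then $\gamma_2=\infty$, and Lemma~\ref{lem:cyclic}(a) shows that no prime outside a fixed finite set is simple for $(\gamma_1,n)$, $n\ge n_0$. If $g$ is dihedral and not cyclic, the same is true. Indeed, by Lemma~\ref{lem:spec} a simple prime would give an involution in a local group, while $e$ is odd.

Now let $f=u\circ g\circ w$ with $g$ neither cyclic nor dihedral. Let $W$ be the Galois closure of $f^{(m)}\circ u\circ g$, with group $\cG$, and let $\tau$ generate an inertia group over $f(\gamma)$. For $m\ge1$, this element moves a root of $f(X)-t$. We apply Lemma~\ref{lem:simple} to $W$, the sets $V_n$ (which are the sets $\Omega_n$ of the first factor) and the point $f(\gamma)$. Put $H=H_O$. The number of unramified points of $\pi_O$ over $f(\gamma)$, divided by $\deg\pi_O$, is the proportion of conjugates of $\tau$ lying in $H$. Since $m$ is arbitrary, it suffices to show that this proportion is $O(2^{-m})$, uniformly in $H$.

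For $i\le m$, let $q_i$ be the proportion of conjugates of $\tau$ whose action on the roots of $f^{(i)}(u(g(X)))-t$ lies in the image of $H$. We show that $q_i\le q_{i-1}/2$ once $i$ exceeds a bound depending only on $f$. Pass to the action on these roots, and use Section~\ref{sec:link} with $A=f^{(i)}\circ u$. Conjugation by $\Gamma$ does not affect the action on $\Lambda$, and so does not affect the condition defining $q_{i-1}$.

Take a conjugate $\tau'$ of $\tau$, and choose $\omega\in\Lambda$ such that $\omega$ and $\omega'=\tau'\omega$ lie over different roots of $f(X)-t$. The linked classes are blocks of bounded size for the inertia group at infinity, which is cyclic and regular on $\Lambda$. So for large $i$ each class lies over one root of $f(X)-t$, and $\omega,\omega'$ are not linked. Let $\eta\in\Gamma\cap\ker r_{\omega'}$. If both $\tau'$ and $\eta^{-1}\tau'\eta$ lie in $H$, then
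$$
r_\omega(\eta)=r_\omega(\tau'^{-1}\eta^{-1}\tau'\eta)\in r_\omega(H_\omega).
$$
The last group is an $e$-group by~\eqref{eq:egroup}, so it does not contain $S$. By Lemma~\ref{lem:link}, at most half of all $\eta$ satisfy this condition. The same $\omega$ and $\omega'$ serve for all $\Gamma$-conjugates of $\tau'$. So at most half of these conjugates lie in $H$, as required.

\subsection{Proof of Theorem~\ref{thm:insep}}
Let $f\in\cI$ with $\delta_f>0$, and let $\LL$ satisfy~\eqref{eq:egroup}. Suppose that some factor $g$ is not cyclic. We show that $F=g\circ w\circ u$ is conjugate to $\pm T_d$. The same then holds for $f$, because $u\circ F=f\circ u$ and each right factor of $T_d$ is a Chebyshev polynomial followed by a linear one.

After affine changes of coordinates over $\LL$, we may assume that $u$, $g$ and $w$ are monic and $v$-integral. Indeed, a monic right factor with no constant term divides $f-f(0)$, so it is integral if $f$ is monic and integral, and then so is the left factor. Thus $F'$ reduces to zero at $v$. Let $p$ be the residue characteristic of $v$.

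Fix a large $m$. Let $W$ be the Galois closure of $F^{(m)}\circ g$, with group $\cG$, and let $\Lambda$ be the set of roots of $F^{(m)}(X)-t$. We view these roots as functions on $W$.

For a place $\xi$ of $\ovQ(W)$ extending the Gauss valuation of $v$ on $\ovQ(t)$, let $I(\xi)\le\cG$ be its inertia group. These groups form one conjugacy class. They are $p$-groups, since the value group is divisible. By the conjugacy of extensions of a place, an element $\vartheta\in\cG$ agrees on a subfield $E\supseteq\ovQ(t)$ with an element of $I(\xi)$ if and only if $\phi$ and $\vartheta\phi$ have the same residue at $\xi$ for all $\phi\in E$.

In particular, $\omega,\omega'\in\Lambda$ lie in the same $I(\xi)$-orbit exactly when they have the same residue. So all orbits have at least $p^m$ elements. If $p\nmid e$, then $g$ has separable reduction and $I(\xi)_\omega$ acts trivially on $g^{-1}(\omega)$.

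\medskip\noindent{\it Step 1: inertia is visible in a decomposition group.}
For large $n$, choose $x_n\in W$ over a point $\alpha\in\Omega_n$, and let $H\le\cG$ be its decomposition group over $\LL(\alpha)$. By~\eqref{eq:egroup}, $H_\omega$ induces an $e$-group $P_\omega$ on $g^{-1}(\omega)$. We claim that for some large $n$ the following holds.
\begin{itemize}
\item[$(*)$] For every $\xi$, every $\omega\in\Lambda$ and every $\omega'\in I(\xi)\omega$, there are $\vartheta\in H$ and $\tau\in I(\xi)$ such that $\vartheta\omega=\tau\omega=\omega'$ and $\vartheta^{-1}\tau$ acts on $g^{-1}(\omega)$ as an element of $P_\omega$.
\end{itemize}

Let $E_\omega$ be the fixed field of $P_\omega$ in the splitting field of $g(X)-\omega$ over $\ovQ(\omega)$. Suppose that $(*)$ fails for $\xi,\omega,\omega'$. Then either $\omega'\notin H\omega$, or there is $\phi\in E_\omega$ such that $\phi$ and $\vartheta\phi$ have different residues at $\xi$, where $\vartheta\in H$ maps $\omega$ to $\omega'$. The function $\vartheta\phi$ does not depend on the choice of $\vartheta$. There are finitely many possibilities for $H,\xi,\omega,\omega'$. So we can fix all these $\phi$ in advance, over a finite extension $\LL'$ of $\LL$. Let $\M$ be the completed maximal unramified extension of $\LL'_v$.

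Let $x$ be a $G_\LL$-conjugate of $x_n$. It has the same decomposition group $H$, and $\phi(x)\in\PP^1(\LL'(\omega(x)))$. An automorphism over $\M$ taking $\omega(x)$ to $\omega'(x)$ acts on the fibre of $x$ through an element $\vartheta\in H$ with $\vartheta\omega=\omega'$. So it takes $\phi(x)$ to $(\vartheta\phi)(x)$.

At the Berkovich point $\xi$ we have $\dist(\omega,\omega')<\rho_0$, for a fixed $\rho_0<1$, and $\dist(\phi,\vartheta\phi)=1$. Given $\rho<1$, consider the open neighbourhood of $\xi$ defined by $\dist(\omega,\omega')<\rho_0$ and $\dist(\phi,\vartheta\phi)>\rho$; if $\omega'\notin H\omega$, omit the second condition. For $x$ in this neighbourhood, the point $\omega(x)\in\Omega_{n+m}$ is $\rho$-bad.

Since $F$ has good reduction, its canonical measure at $v$ is the point mass at the Gauss point. So $\mu_v(\{\xi\})\ge1/\#\cG$. By Lemma~\ref{lem:equi}, for large $n$ the neighbourhood contains a proportion at least $1/(2\#\cG)$ of the conjugates $x$. Suppose that $(*)$ fails for all large $n$. Then for every $\rho<1$, the $\rho$-bad points have proportion at least $1/(2\#\cG\,[\LL:\K])$ at all large levels. This contradicts Lemma~\ref{lem:local} and proves the claim.

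\medskip\noindent{\it Step 2: the factor $g$ is dihedral.}
Otherwise we use Section~\ref{sec:link} with $A=F^{(m)}$. Let $I=I(\xi)$. For large $m$ we have $p^m>6e$, so by Lemma~\ref{lem:link} there are $\tau_0\in I$ and $\omega$ such that $\omega$ and $\omega'=\tau_0\omega$ are not linked. By~$(*)$ we can fix $\vartheta\in H$ with $\vartheta\omega=\omega'$. Put $\overline I=r_\omega(I_\omega)$ and $\overline P=r_\omega(H_\omega)$. Both have order coprime to $\ell$, since $\overline I$ is a $p$-group which is trivial unless $p\mid e$.

For $\eta\in\Gamma\cap\ker r_{\omega'}$, apply~$(*)$ to the inertia group $\eta^{-1}I\eta$. It gives $\tau_1\in I_\omega$ with
$$
r_\omega(\vartheta^{-1}\eta^{-1}\tau_0\tau_1\eta)\in\overline P.
$$
Since $\vartheta^{-1}\eta^{-1}\vartheta\in\ker r_\omega$, this says that $r_\omega(\eta)$ lies in the double coset $\overline I\,r_\omega(\tau_0^{-1}\vartheta)\,\overline P$. By Lemma~\ref{lem:link}, all of $S$ lies in this double coset, which is therefore $\overline I\,\overline P$.

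So in the coset space $\overline M/\overline P$, the $S$-orbit of the base point is a block contained in an $\overline I$-orbit. Its size $[S:S\cap\overline P]$ then divides $\#\overline I$. This is impossible, as the size is divisible by $\ell$.

\medskip\noindent{\it Step 3: $F$ is conjugate to $\pm T_d$.}
Now $e$ is an odd prime and $g$ has two finite critical values. Let $R_0$ be the monic quadratic polynomial with these roots. The functions $z_\omega=\sqrt{R_0(\omega)}$ lie in $\ovQ(W)$. Both $H_\omega$ and $I(\xi)_\omega$ induce groups of odd order on $g^{-1}(\omega)$, so they fix $z_\omega$. We can thus choose the signs so that $\vartheta z_\omega=z_{\vartheta\omega}$ for all $\vartheta\in H$. By~$(*)$, the same identity holds for all elements of all $I(\xi)$, and so for the normal subgroup $N$ which they generate.

It follows that the character of $\cG_\omega$ given by $z_\omega$ extends to $N\cG_\omega$. The fixed field of the latter group is $\ovQ(B(\omega))$, where $B$ is a polynomial right factor of $F^{(m)}$ of degree $\#N\omega\ge p^m$. Hence $R_0\equiv R\circ B$ for some polynomial $R$, where $\equiv$ means equality modulo squares in $\ovQ(X)$.

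Suppose that $F$ is not conjugate to $\pm T_d$. It is not conjugate to $X^d$, since $g$ is not cyclic. By Lemma~\ref{lem:ZM}, for large $m$ there are monic square-free polynomials $R_1,\dots,R_4$ with
$$
R_i\equiv R_{i+1}\circ F,\qquad0\le i\le3.
$$
If $R$ is square-free of degree $\delta$ and $\deg A=D$, then $R\circ A$ has at least $\delta D-2(D-1)$ simple roots. Equality requires all finite critical points of $A$ to be simple and to lie over roots of $R$. As $\deg R_0=2$, we get $1\le\deg R_i\le2$ for all $i$. Also $\deg R_i\equiv d\deg R_{i+1}\pmod2$. Whether $d$ is even or odd, this forces $R_0,\dots,R_3$ to be quadratic.

So equality holds for both $R_2\circ F^{(2)}$ and $R_3\circ F^{(2)}$. A polynomial of degree at least $4$ with simple critical points has at least two finite critical values. Hence $R_2=R_3$. Conjugating so that $R_2=X^2-4$, we obtain $F^2-4=(X^2-4)U^2$ for a polynomial $U$. The solutions of this Pell equation of degree $d$ are $F=\pm T_d$, which is a contradiction.

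\medskip\noindent{\it Step 4: the case of cyclic factors.}
It remains to show that if all factors are cyclic, then $f$ is postcritically finite. We argue as in~\cite{Kon2}. Let $\gamma_1$ be the finite critical value of a factor $g$, so that $\gamma_2=\infty$. By Lemma~\ref{lem:cyclic}(a), for $n\ge n_0$ we have $e\mid\nu_\frp(x_n)$ for all $\frp$ outside a fixed finite set. So the $x_n$ lie in finitely many classes modulo $e$th powers. The points $x_{n-3}$ are thus abscissas of $\LL$-rational points on finitely many curves $f^{(3)}(X)=cY^e$. These have genus at least $2$, since $f^{(3)}$ is separable. By Faltings' theorem, $\gamma_1$ is pre-periodic. Hence $f\in\cC$.

\medskip\noindent{\it Step 5: the converse.}
Let $f$ be a postcritically finite composition of polynomials $a(X-b)^e+c$ with prime degrees $e$. Let $\K$ contain their coefficients and the $d$th roots of unity. Choose a prime $\frp\nmid d!$ at which all the factors have good reduction, and $\alpha\in\K$ with $\nu_\frp(\alpha)=-1$. Consider the tower of preimages of $\alpha$ under the successive factors. It is totally and tamely ramified at $\frp$, so a generator $\sigma$ of tame inertia is a full cycle at every step.

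Every step is a Kummer extension of prime degree. As in Lemma~\ref{lem:psi}, it gives a homomorphism $\psi:G\to\F_e$, and an element is a full cycle at all steps exactly when no $\psi$ vanishes on it. Only finitely many primes ramify in the tower, since $f$ is postcritically finite. By Hermite's theorem there are only finitely many distinct $\psi$. So the set $\cO$ for the conjugate $f(X+\alpha)-\alpha$ is open and contains $\sigma$, and the density is positive.

For $\pm T_d$ take $\alpha=z+z^{-1}$ with $\nu_\frp(z)=-1$. Its preimages are isomorphic, as Galois sets, to those of $z$ under $\pm X^d$, and the previous case applies.

\subsection{Proof of Corollary~\ref{cor:class}}
If $\delta_f>0$, then $f$ is postcritically finite, either by assumption or by Theorem~\ref{thm:abc}. So $f\in\cI$ by Lemma~\ref{lem:pcf}, and $f\in\cC$ by Theorem~\ref{thm:insep}.

\providecommand{\rf}[1]{\left\lceil#1\right\rceil}

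\end{document}
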